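# Rare saddles in the $p$-spin energy landscape: exact complexities and connection to the reference minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the annealed complexity of the stationary points of any fixed index that surround a local minimum of the spherical $p$-spin model. We then ask which of the rare index-1 saddles are joined to the minimum by a path that does not rise above their energy. The accepted criterion, based on the direction of the soft Hessian mode, fails for every $p\ge3$. In particular, the saddles proposed as candidates for the dynamical barrier are not joined to the minimum. For $p=3$ and energies close to the threshold, we prove that connection sets in at a different, sharp transition, which we locate in closed form.

## 1. Introduction

A system trapped in a local minimum of a high-dimensional landscape escapes by crossing saddles. In glassy models the saddles are exponentially numerous, and almost all of them have nothing to do with the given minimum. Two questions therefore arise. How many saddles lie at a given distance and energy? Which of them can be reached from the minimum without climbing higher?

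For the spherical $p$-spin model, the total number of stationary points at overlap $q$ with a minimum was computed in [1, 2]. Below the threshold energy these points are typically index-1 saddles for $q>q_{\rm ms}$, and minima for $q<q_{\rm ms}$. Ros [3], building on [4], counted the rare saddles of the second region by a non-rigorous large deviation calculation. She found a window $q^+<q<q_{\rm ms}$ in which their soft mode has a finite projection towards the minimum, and classified these saddles as geometrically connected to it. The farthest of them, at energy $\epsilon_1^*$, were proposed as candidates for the dynamical barrier.

Later work followed the dynamics starting from the *typical* saddles [5], studied trial paths between stationary points [6], and extended the counting to mixed models [7] and to triplets [8]. Rigorous counts of saddles are available without a reference minimum [9, 10]. To our knowledge, none of these works decides whether the rare saddles are connected.

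Here we prove a formula for the complexity at every fixed index, and we study connection directly in terms of paths. We optimize the energy over all directions orthogonal to a few distinguished ones, which is a zero-temperature use of the potentials of [11, 12]. The resulting finite-dimensional landscape shows that a saddle can point towards the minimum and still be enclosed in a small well.

The paper has three parts. Part I (Section 2) presents the results. Part II (Section 3) states the general estimates on which they rest, and Part III (Section 4) contains the derivations. Section 5 gives the conclusions.

## 2. Part I: rare saddles and their connection to a local minimum

Section 2.1 describes the conditioned landscape. Section 2.2 gives the complexities, and Section 2.3 the results on connection.

### 2.1 The conditioned landscape and the Hessian statistics

We work on the unit sphere of $\mathbb R^N$ with the centered Gaussian polynomial
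$$f(\sigma)=-\sqrt{\frac{2}{p(p-1)}}\,\frac{E[\sqrt N\sigma]}{N},\qquad \langle f(\sigma)f(\sigma')\rangle=\frac{(\sigma\cdot\sigma')^p}{Np(p-1)},$$
where $E$ is the energy of [3]. Energy minima are maxima of $f$, and indices always refer to the energy. An energy density $\epsilon$ below $\epsilon_{\rm th}=-\sqrt{2(p-1)/p}$ is encoded by its *depth*
$$x=pf=2\epsilon/\epsilon_{\rm th}=2\cosh s,\qquad s>0.$$

As in [3], we condition a point $\sigma_0$ to be stationary with depth $x_0=2\cosh s_0>2$. Given a class of stationary points, let $\mathcal N_\delta$ count those whose overlap with $\sigma_0$ is within $\delta$ of $q\in(0,1)$ and whose depth is within $\delta$ of $x$. The *complexity* of the class is
$$\lim_{\delta\to0}\limsup_{N\to\infty}N^{-1}\log\langle\mathcal N_\delta\rangle .$$
"With overwhelming probability" means with probability at least $1-e^{-cN}$ for some $c>0$.

Write $\sigma_0=q\sigma+re$, with $r=\sqrt{1-q^2}$ and $e\perp\sigma$. For $y\perp\sigma,e$,
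$$f(A\sigma+ze+y)=\sum_{j=0}^p\sqrt{\frac{\binom pj}{p(p-1)}}\,Z_jA^{p-j}z^j+\sum_{j=0}^{p-1}\sqrt{\frac{\binom{p-1}j}{p-1}}\,A^{p-1-j}z^j\,\mathbf b_j\cdot y+O(y^2).$$
Before conditioning, the $Z_j$ and the components of the $\mathbf b_j$ are independent with variance $1/N$. Let $\pi_j$ and $\pi'_j$ be the binomial probabilities with parameters $(p,r^2)$ and $(p-1,r^2)$. Stationarity of both points at the given depths means
$$\begin{gathered}Z_0=\sqrt{\tfrac{p-1}p}\,x,\qquad Z_1=0,\qquad \mathbf b_0=0,\qquad \sum_j\sqrt{\pi_j'}\,\mathbf b_j=0,\\ \sum_j\sqrt{\pi_j}Z_j=\sqrt{\tfrac{p-1}p}\,x_0,\qquad \sum_jj\sqrt{\pi_j}Z_j=\sqrt{p(p-1)}\,r^2x_0 .\end{gathered}\tag{1}$$
The conditional mean $\bar Z$ is the solution of least norm of the four scalar equations. Up to a positive factor, the energy Hessian at $\sigma$ is
$$\mathcal H=\begin{pmatrix}d\,\alpha&-\sqrt d\,\beta^T\\-\sqrt d\,\beta&x-\mathcal X\end{pmatrix}.\tag{2}$$
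Here $\mathcal X$ is a GOE matrix with limiting spectrum $[-2,2]$, $\beta\sim\mathcal N(0,\mathbb 1/N)$ and $\alpha\sim\mathcal N(h,2\nu/N)$. The three are independent, and
$$d=1-\frac{\pi_1'}{1-\pi_0'},\qquad h=\frac{x-\sqrt2\bar Z_2}{d},\qquad \nu=\frac{N\,{\rm Var}\,Z_2}{d^2},$$
with the variance taken under (1). Appendix A shows that $\nu\le1$. For $p=3$,
$$d=\frac{1-q^2}{1+q^2},\qquad \nu=0,\qquad h=\frac{x-\bar qx_0}{1-\bar q^2},\qquad \bar q=\frac{2q}{1+q^2}.\tag{3}$$

We write $I(x)=s+\frac12e^{-2s}$ for the logarithmic potential of the semicircle law, and $L(x)=\sinh s\cosh s-s$ for the rate function of a GOE outlier at $x$. The total complexity of [1, 2] reads
$$\Sigma=\frac12+\frac12\log\frac{(p-1)r^2}{1-q^{2p-2}}-\frac{|\bar Z|^2}2+\frac{(p-1)x_0^2}{2p}+I(x).\tag{4}$$

### 2.2 Complexity at arbitrary index

Set $F_0(\alpha)=+\infty$ for $\alpha\le0$, and define
$$F_0(\alpha)=\frac12\int_{e^{-s}}^{\min(\alpha,e^s)}\Big(x-t-\frac1t\Big)dt\quad(\alpha>0),\qquad F=\min_\alpha\Big[\frac{(\alpha-h)^2}{4\nu}+F_0(\alpha)\Big].\tag{5}$$
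When $\nu=0$, this means $F=F_0(h)$.

**Result 1.** *For every $p\ge3$, the complexity $\Sigma_k$ of the stationary points of index $k$ is as follows. The same values hold with $\liminf$ in place of $\limsup$.*

- *If $h\le e^{-s}$, then $\Sigma_0=\Sigma-F$, and $\Sigma_k=\Sigma-(k-1)L$ for $k\ge1$.*
- *If $h\ge e^{-s}$, then $\Sigma_0=\Sigma$, and $\Sigma_k=\Sigma-(k-1)L-F$ for $k\ge1$. Here $F\le L$, with equality for $h\ge e^s$.*

At $h=e^{-s}$ the isolated eigenvalue of (2) vanishes, and at $h=e^s$ its continuation to the second Riemann sheet does. These are the lines $q_{\rm ms}$ and $q^+$ of [3]. The window of saddles called connected there is thus $e^{-s}<h<e^s$.

Outside the window, $\Sigma_1$ agrees with [3]. Inside it, (5) replaces the expression in the arXiv text of [3], which gives the corner entry of the rescaled GOE matrix the variance $\Delta^4/\sigma^2$ instead of $2\Delta^4/\sigma^2$.

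### 2.3 Which saddles are connected

Call $\sigma$ *$\eta$-linked* if it is joined to $\sigma_0$ by a continuous path on which $f\ge f(\sigma)-\eta$. A saddle with a descending path to $\sigma_0$ is $0$-linked. A saddle that is not $\eta$-linked for some $\eta>0$ is separated from $\sigma_0$ by a further extensive barrier.

**Result 2.** *Let $p\ge3$, and take parameters $(q,x,x_0)$ with $h\ge e^s$. For every small enough $R>0$ there are $\eta,c>0$ such that the following holds in a neighborhood of these parameters. The stationary points $\sigma$ satisfying*
$$\max\{f(\sigma'):\sigma\cdot\sigma'=\sqrt{1-R^2}\}\ge f(\sigma)-\eta$$
*have complexity at most $\Sigma-L-c\le\Sigma_1-c$. In particular, this bound holds for the $\eta$-linked points.*

The neighborhoods of the line $h=e^s$ extend into the window, so the eigenvector criterion is not sufficient for connection. The candidates for the dynamical barrier in [3] lie at the point of this line where $\Sigma_1=0$. By Markov's inequality, *with overwhelming probability no stationary point with parameters near these is $\eta$-linked.*

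For $p=3$ we can locate the true transition near the threshold. Fix $x_0$. For small $s$, parametrize the window by
$$h=e^{s(1-2\theta)},\qquad 0<\theta<1.$$
By (3) this determines $q$, and $(q-q^+)/(q_{\rm ms}-q^+)\to\theta$ as $s\to0$. Define $\gamma>1$, $V>2$ and $\theta_c$ by
$$\gamma^2=\frac1{1-\sqrt{1-e^{-2s_0}}}=\frac{(V^2-2)^3}{(V-2)^2(V+1)^4},\qquad \theta_c=\frac{V^2-4}{2(V^2-2)}.\tag{6}$$

**Result 3.** *Let $p=3$, and fix $x_0>2$ and $\theta\in(0,1)$. For all small enough $s>0$:*

- *if $\theta<\theta_c$, there is $\eta>0$ such that the $\eta$-linked index-1 saddles have complexity strictly less than $\Sigma_1$;*
- *if $\theta>\theta_c$, the index-1 saddles that are not $0$-linked have complexity strictly less than $\Sigma_1$. The $0$-linked ones therefore have complexity $\Sigma_1$.*

One has $0<\theta_c<1/2$, and $\theta_c\to1/2$ as $\epsilon_0\to\epsilon_{\rm th}$. For the value $\epsilon_0=-1.167$ used in [3], (6) gives $\theta_c\approx0.27$. The saddles in question have positive complexity, since by (4) $\Sigma_1\to\frac16\int_0^dt^3(1+t)^{-2}dt$ as $s\to0$.

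## 3. Part II: general statements of the estimates

Section 3.1 concerns the matrix (2), and Section 3.2 the landscape on slices of the sphere. Section 3.3 explains how the two are combined.

### 3.1 The index of the deformed GOE matrix

Let $\mathcal L_k$ be the quantity subtracted from $\Sigma$ in Result 1. For $x>2$, $0<d\le1$ and $0\le\nu\le1$,
$$\lim_{N\to\infty}N^{-1}\log\big\langle|\det\mathcal H|\,\mathbf 1_{\{{\rm index}=k\}}\big\rangle=I(x)-\mathcal L_k,\tag{7}$$
locally uniformly in the parameters. Moreover, for any event $\mathcal B$ and any fixed $n>1$,
$$\big\langle|\det\mathcal H|\,\mathbf 1_{\mathcal B}\big\rangle\le e^{NI(x)+o(N)}\,\mathbb P(\mathcal B)^{1-1/n}.\tag{8}$$

### 3.2 The landscape on slices

Let $\mathcal V$ be a subspace of fixed dimension. For $m$ in its unit ball, let $\rho=1-|m|^2$, and let $S_m$ be the set of unit vectors that project onto $m$. Suppose that the conditioning affects only the terms of degree $0$ and $1$ in $y\perp\mathcal V$, and is isotropic in $y$.

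Let $M(m)$ and $v(m)/N$ be the mean and variance of $f(m)$. Let $\varphi(m)/N$ be the variance of one component of $\nabla_yf(m)$. On $S_m$, the field $f-M(m)$ is a mixed spherical model with covariance $\xi_m/N$, where
$$\xi_m(u)=v+\rho\varphi u+\frac{(1-\rho+\rho u)^p-(1-\rho)^p-p(1-\rho)^{p-1}\rho u}{p(p-1)}.\tag{9}$$

*Upper bound.* For all $\Delta,\omega>0$,
$$\mathbb P\Big(\max_{S_m}f\ge M+\Delta\Big)\le\exp N\Big[\omega-\frac{\Delta^2}{2\xi_m(1)+2\xi_m'(1)/(e^{2\omega}-1)}\Big].\tag{10}$$
This is the one-step bound on ground state deviations (see [13, 14]); we include a short proof. Taking $\omega$ small shows that, for every $\eta>0$, $\max_{S_m}f\le M+\sqrt{\xi_m'(1)}+\eta$ with overwhelming probability.

*Lifting of paths.* Let $m(\tau)$ be a path with endpoints on the unit sphere. Suppose that $\rho<1$ along it, and that $\xi_m'(1)>\xi_m''(1)$ wherever $\rho>0$. For every $\eta>0$, with overwhelming probability the endpoints are joined on the sphere by a path along which
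$$f\ge\min_\tau\Big[M+\sqrt{\xi_m'(1)}\Big]-\eta.\tag{11}$$

### 3.3 The idea of the derivation

Result 1 follows from (7) and the Kac–Rice formula. For Result 2, we use (10) to show that reaching distance $R$ without climbing is rarer than being a saddle. For Result 3, we condition on the soft mode and add it to $\mathcal V$. The bounds (10) and (11) then reduce the problem to a level set of an explicit function of two variables.

## 4. Part III: detailed derivation of the results

Sections 4.1 and 4.2 prove the statements of Part II and Result 1. Section 4.3 proves Result 2, and Sections 4.4–4.7 prove Result 3. The bound (8) and some standard Gaussian estimates are in Appendix C.

### 4.1 Large deviations of the index

We use two published facts on the eigenvalues $\mu_1\ge\mu_2\ge\dots$ of $\mathcal X$. Their empirical measure concentrates on the semicircle law at speed $N^2$ [15]. Any fixed number of the largest ones satisfy a large deviation principle at speed $N$, with rate $\sum_iL(\mu_i)$ on $\mu_i\ge2$ [16, Theorem 2.10]. The use of a Schur complement also follows [16].

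Let $j$ be the number of $\mu_i>x$, and let $K=\sum_i\beta_i^2/(x-\mu_i)$. Then
$$\det\mathcal H=d\,(\alpha-K)\det(x-\mathcal X),\qquad {\rm index}=j+\mathbf 1_{\{\alpha<K\}}.$$
Let $K'\ge K$ be the part of the sum with $i>j$. For $y$ above $\mu_{j+1}$ and bounded away from it, Gaussian integration gives
$$\big\langle e^{N(x-y)K'/2}\big\rangle_\beta=e^{-N[I(y)-I(x)]/2+o(N)}.$$
Under the corresponding tilted measure, $K'\to G(y)=I'(y)$. Put
$$\chi_\alpha(y)=\tfrac12\big[(x-y)\alpha+I(y)-I(x)\big].$$
By Markov's inequality, the event $K'\ge\alpha$ has rate at least $\chi_\alpha(y)$ if $y\le x$. The same holds for $K'\le\alpha$ if $y\ge x$.

We have $2\chi_\alpha'=G-\alpha$ and $2(L+\chi_\alpha)'=1/G-\alpha$. Thus $y_\alpha=\alpha+1/\alpha$ is a stationary point of $\chi_\alpha$ for $0<\alpha\le1$, and the minimizer of $L+\chi_\alpha$ for $\alpha\ge1$. Differentiating in $\alpha$, starting from $\alpha=e^{-s}$, gives
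$$F_0(\alpha)=\begin{cases}\chi_\alpha(y_\alpha)&0<\alpha\le1,\\ L(y_\alpha)+\chi_\alpha(y_\alpha)&1\le\alpha\le e^s.\end{cases}\tag{12}$$

*Upper bounds.* Index $k\ge1$ requires either $j=k$, which costs $kL\ge\mathcal L_k$, or $j=k-1$ and $K'>\alpha$. In the second case fix $\alpha\in[e^{-s},e^s]$ and $\mu_k\in[2,x]$. The cost is at least
$$(k-1)L+L(\mu_k)+\max_{\mu_k\le y\le x}\chi_\alpha(y)\ \ge\ (k-1)L+F_0(\alpha).$$
To obtain the inequality from (12), take $y=\mu_k$ if $\alpha\ge1$. If $\alpha\le1$, take $y=\max(\mu_k,y_\alpha)$ and use that $L+\chi_\alpha$ is increasing. The bound extends to $\alpha>e^s$ by monotonicity.

Index $0$ requires $j=0$ and $K\le\alpha$. For $\alpha\le e^{-s}$ this costs at least $F_0(\alpha)$. Integrating over $\alpha$ and using (8) gives the upper bound in (7).

Note that $F_0(e^s)=L$. Since $F_0''\ge-1/2$ and $\nu\le1$, the function minimized in (5) is convex and $C^1$. For $h\ge e^s$ it is stationary at $\alpha=h$, so $F=L$.

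*Lower bounds.* Any value $K\approx\alpha'$ with $\alpha'\in(0,e^s)\setminus\{1\}$ can be realized at cost $F_0(\alpha')$:

- For $\alpha'<1$, tilt $\beta$ with $y=y_{\alpha'}$.
- For $\alpha'>1$, place one eigenvalue at $y_{\alpha'}$ and apply the same tilt to the bulk components, which then contribute $1/\alpha'$ to $K$. Impose $\beta_i^2\approx(x-y_{\alpha'})(\alpha'-1/\alpha')$ on the component of the placed eigenvalue. The total cost is the second line of (12).

For $k\ge1$, also place $k-1$ eigenvalues slightly above $x$. Their components of $\beta$ are left typical, so they do not affect $K$.

If $F$ is absent from $\mathcal L_k$ and $h\ne e^{-s}$, leave $\alpha$ and $K$ typical. If $k\ge1$ and $h\ge e^s$, do the same with $k$ outliers. In the remaining cases take $\alpha$ near the minimizer in (5), with $\alpha'$ slightly above it for $k\ge1$ and slightly below it for $k=0$.

On all these events the factors of $\det\mathcal H$ stay away from zero, so $|\det\mathcal H|\ge e^{NI(x)-o(N)}$. This proves (7).

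Finally, the Kac–Rice formula [17] multiplies the average in (7) by three factors:

- the volume $(2\pi er^2/N)^{N/2}$ of the set at overlap $q$;
- the density at zero of the transverse gradient, whose components have variance $(1-q^{2p-2})/[(p-1)N]$;
- the density of $(Z_0,Z_1)$ given the conditions at $\sigma_0$.

Their product is $e^{N[\Sigma-I(x)]+o(N)}$, and Result 1 follows.

### 4.2 The estimates on slices

Write $\xi=\xi_m(1)$ and $\xi'=\xi_m'(1)$. Since $u^n\ge1-n(1-u)$ on $[-1,1]$, we have $\xi_m(u)+\xi'\ge\xi'u+\xi$, with equality at $u=1$. Slepian's inequality for these two covariances gives, for $y>0$,
$$e^{Ny^2\xi'/2}\big\langle e^{Ny\max_{S_m}(f-M)}\big\rangle\le e^{Ny^2\xi/2}\big\langle e^{y\sqrt{N\xi'}\,|g|}\big\rangle,$$
where $g$ is a standard Gaussian vector of dimension at most $N$. Use
$$y\sqrt{N\xi'}\,|g|\le\frac{(1-e^{-2\omega})|g|^2}2+\frac{Ny^2\xi'}{2(1-e^{-2\omega})}.$$
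The first term contributes at most $e^{N\omega}$ to the average. Markov's inequality, optimized over $y$, gives (10).

For (11) we use the strong trivialization theorem of Huang and Sellke [18]. It applies to mixtures with positive coefficients of degrees $1,2,3$ and $\xi'(1)>\xi''(1)$. With overwhelming probability there are then exactly two stationary points, with values close to $\pm\sqrt{\xi'(1)}$, and every point with small gradient is close to one of them. Since the Hessian is bounded, all near-maximizers are close to the maximizer.

Identify the slices with one another through $m+\sqrt\rho\,\hat y\mapsto\hat y$. Since $f$ is Lipschitz, a maximizer on $S_{m'}$ is a near-maximizer on $S_m$ when $m'$ is close to $m$. Each point of the path therefore has a neighborhood on which all the maximizers are as close together as we wish. This is also true where $\rho=0$, because the nearby slices have small diameter.

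Cover the path by finitely many such neighborhoods, and join consecutive maximizers by geodesics. This proves (11).

### 4.3 Trapping for arbitrary $p$

Take $\mathcal V={\rm span}(\sigma,e)$ and $m=\sqrt{1-R^2}\,\sigma+ze$ with $|z|\le R$, so that $\rho=R^2-z^2$. Let $\Delta=x/p-M(m)$. For $\omega=s$, the exponent in (10) is less than $-L$ provided that $\Delta>0$ and
$$\mathcal G:=\Delta^2-\xi_m(1)\sinh2s-\xi_m'(1)\,e^{-s}\cosh s>0.\tag{13}$$
Put $u=dz^2/2$ and $\varepsilon=R^6+|z|^3+R^2z^2$. The expansion of Section 2.1 and (9) give
$$\begin{aligned}\Delta&=\rho\cosh s+hu-\tfrac{p-2}4R^4\cosh s+O(\varepsilon),\\ \xi_m(1)&=\tfrac12\rho^2+2u\rho+2\nu u^2-\tfrac{p-2}3R^6+O(R^2\varepsilon),\\ \xi_m'(1)&=\rho^2+2u\rho-\tfrac{p-2}2R^6+O(R^2\varepsilon).\end{aligned}$$
Hence $\Delta>0$ for small $R$, and
$$\mathcal G=2u\rho\,(h-e^s)\cosh s+(h^2-2\nu\sinh2s)\,u^2+\frac{p-2}{12}R^6\sinh2s+O(R^2\varepsilon).$$
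For $h\ge e^s$ the first term is non-negative. Since $\nu\le1$, the second is at least $e^{-2s}u^2$. By Young's inequality the error is at most $\frac12e^{-2s}u^2+O(R^8)$. So (13) holds for all $|z|\le R$ once $R$ is small.

Fix such an $R<r$. By compactness, the inequality survives a small decrease of $\Delta$ and a small change of the parameters. A finite net in $z$ and the Lipschitz bound then show that the event in Result 2 has probability at most $e^{-N(L+c)}$. The Kac–Rice formula and (8) bound the complexity by $\Sigma-L-c$.

Every path from $\sigma$ to $\sigma_0$ crosses the set $\sigma\cdot\sigma'=\sqrt{1-R^2}$. This proves Result 2.

### 4.4 Conditioning on the soft mode

From now on $p=3$ and $e^{-s}<h<e^s$. A saddle has an eigenvalue $-\lambda\le0$. Write its eigenvector as $w+\zeta e$, where $w\perp\sigma,e$ is a unit vector and $\zeta\ge0$. Set
$$\psi=d\zeta^2,\qquad x_\lambda=x+\lambda,\qquad h_\lambda=h+\lambda/d.$$
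We count these eigenpairs by a second application of the Kac–Rice formula, to $(\mathcal H+\lambda)(w+\zeta e)=0$. The components of this equation along $e$, along $w$, and transverse to both are
$$\mathbf b_1\cdot w=d\,h_\lambda\zeta,\qquad w\cdot\mathcal Xw=x_\lambda-h_\lambda\psi,\qquad(\mathcal Xw+\zeta\mathbf b_1)_\perp=0.\tag{14}$$
The first two variables have variances $d/N$ and $2/N$. The transverse density and the volume of unit vectors with given $\zeta$ together contribute $[e/(1+\psi)]^{N/2}$. The Jacobian contributes $e^{NI(x_\lambda)}$ and obeys (8). The resulting rate is
$$\mathcal R(\lambda,\psi)=\frac{h_\lambda^2\psi}2+\frac{(x_\lambda-h_\lambda\psi)^2}4+\frac12\log(1+\psi)-I(x_\lambda)-\frac12 .$$
With $H=h_\lambda(1+\psi)$, one finds $2(1+\psi)\partial_\psi\mathcal R=H^2-x_\lambda H+1$. It follows that $\min_\psi\mathcal R$ equals $F_0(h_\lambda)$ evaluated at depth $x_\lambda$, which increases strictly with $\lambda$. So $\mathcal R$ tends to infinity at infinity and has a unique minimum, of value $F$, at
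$$\lambda=0,\qquad1+\psi=e^s/h.\tag{15}$$

Suppose that a property holds with overwhelming probability given (1) and (14), uniformly near (15). By (8), the saddles lacking it then have complexity less than $\Sigma-F=\Sigma_1$. Strict inequalities on $f$ are stable under small changes of the parameters (Appendix C), so we compute at (15).

Take $\mathcal V={\rm span}(\sigma,e,w)$, $m=A\sigma+ze+tw$ and $z'=z-\zeta t$. The conditions (1) fix the coefficients of $Az^2$ and $z^3$ at $(x-hd)/2$ and $(x_0-qx+qhd)/(3r)$. They reduce the term linear in $y$ to $z(A-qz/r)\,\mathbf b_1\cdot y$.

The last condition in (14) lowers the transverse variance of $\mathbf b_1$ by the factor $1+\psi$. Therefore
$$\begin{aligned}M&=\frac x3A^3+\frac x2A(z^2+t^2)-\frac{hd}2Az'^2+\frac{qhd}rz^2z'+C_3z^3,\\ \varphi&=d\,he^{-s}\Big(Az'-\frac qrz^2\Big)^2+z^2t^2+\frac{t^4}2,\qquad C_3=\frac{x_0-qx-2qhd}{3r}.\end{aligned}\tag{16}$$
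The effective landscape is
$$\mathcal F(m)=M+\sqrt{\xi_m'(1)}-\frac x3=M+\sqrt{\rho(\rho+D)}-\frac x3,\qquad D=\varphi-\frac{\rho^2}2 .$$
The condition $\xi_m'(1)>\xi_m''(1)$ reads $D>0$.

### 4.5 The effective landscape near the threshold

Let $s\to0$ at fixed $x_0$ and $\theta$. By (3), $\bar q\to e^{-s_0}$. In the limit $x_0=\bar q+1/\bar q$, $C_3=d\,r/(6q)$ and $\gamma^2=(1+q^2)/(2q^2)$.

Write $m=\sqrt{1-\rho}\,n$, and let $z,t,z'$ now denote the coordinates of the unit vector $n$. Introduce
$$t=\sqrt{2s}\,T,\quad z'=s\sqrt{2/d}\,X,\quad\rho=2sU,\quad\kappa=\sqrt{2\theta},\quad B=X^2+T^4 .$$
To leading order, $z=s\sqrt{2/d}\,(X+\kappa T)$ and $\varphi=2s^2B$. Inserting $A=\sqrt{1-z^2-t^2}$ in (16) gives
$$M(n)+\frac{\varphi(n)}2-\frac x3=C_3z^3-\frac{t^6}{12}-\frac d2z'^2\Big(s+\frac{t^2}2\Big)+O(s^4).$$
Call the left side $P$. We have $M(m)=(1-\rho)^{3/2}M(n)$ and $\varphi(m)=(1-\rho)^2\varphi(n)$. Together with the identity $2\sqrt{\rho(\rho+D)}=2\rho+D-(\sqrt{\rho+D}-\sqrt\rho)^2$, this yields
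$$\mathcal F=P-\frac{\rho s^2}2+\frac{\rho^3}{24}-\frac{\rho\varphi}4-\frac{D^2}{2(\sqrt\rho+\sqrt{\rho+D})^2}+O(s^4).$$
Thus $3\mathcal F/(2s^3)$ converges to
$$\Phi=\gamma(X+\kappa T)^3-T^6-\frac32X^2(1+T^2)+\frac{U^3}8-\frac{3U}2-\frac{3BU}4-\frac{3B^2}{8U}.\tag{17}$$
The convergence is locally uniform for $U>0$. Near points with $U=0$ and $B>0$, the rescaled function tends uniformly to $-\infty$.

We have $\partial_U\Phi=\frac38[(U-B/U)^2-4]$. So $\Phi$ increases up to $U_-$ and then decreases up to $U_+$, where $U_\pm=\sqrt{1+B}\pm1$. Its values there are $\Phi(U_-)=\mathcal E$ and $\Phi(U_+)=\mathcal E-2$, with
$$\mathcal E(X,T)=\gamma(X+\kappa T)^3-T^6-\frac32X^2(1+T^2)+1-(1+B)^{3/2}.\tag{18}$$

### 4.6 The zero level of $\mathcal E$

Put $W=T^2+\sqrt{1+B}$ and $Y=X+\kappa T$, so that $X^2+2WT^2=W^2-1$. The stationarity equations are
$$\gamma Y^2=X(W+1),\qquad\kappa\gamma Y^2=T(W^2-1).$$
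Away from the origin they force $X,T>0$ and $\kappa X=T(W-1)$. With $Q=(W-1)^2+2\kappa^2W$, they give
$$T^2=\frac{\kappa^2(W^2-1)}Q,\qquad\gamma^2=\frac{(W^2-1)Q}{(W-1+\kappa^2)^4},\qquad\mathcal E=\frac{(W+1)^2T^2-(W-1)(W+3)}2 .$$
We draw two consequences.

First, for $\kappa\le1$ we have $T^2\le(W^2-1)/(W^2+1)$. Every stationary value then satisfies
$$\mathcal E\le\frac{(W-1)^2}{W^2+1}<1.\tag{19}$$

Second, set $V=W+1$. The stationary value vanishes exactly when $\kappa^2=(V^2-4)/(V^2-2)$, and the equation for $\gamma^2$ then becomes (6). The function of $V$ in (6) has logarithmic derivative $-12/[(V^2-2)(V-2)(V+1)]$, so it decreases from $\infty$ to $1$. Hence $V$ is unique, and zero is a stationary value away from the origin only for $\kappa=\kappa_c=\sqrt{2\theta_c}$.

Near the origin, on the scale $X\sim|T|^{3/2}$, the principal part of $\mathcal E$ is $\gamma\kappa^3T^3-3X^2$. There the set $\{\mathcal E>0\}$ is a single cusp around the positive $T$ axis. At infinity, on the scale $X\sim T^2$, the principal part is
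$$\gamma X^3-T^6-\tfrac32X^2T^2-B^{3/2}.$$
It is negative for $X\le0$ and decreases strictly with $T^2$. Since $\gamma>1$, the set $\{\mathcal E>0\}$ is there a single sector around the positive $X$ axis.

Both pictures are locally uniform in $\kappa>0$. In the intermediate region, the zero set is a regular curve for $\kappa\ne\kappa_c$, so it varies by isotopy. Whether the cusp and the sector belong to the same component can therefore change only at $\kappa_c$. It remains to test one value on each side.

- For $\kappa=0$ the origin is a strict local maximum. So $\mathcal E<0$ on a small circle, and this persists for small $\kappa$.
- For large $\kappa$, $\mathcal E>0$ on $\{X=0,\ 0<T\le1\}\cup\{X\ge0,\ T=1\}$.

The component of the origin in $\{\mathcal E\ge0\}$ is thus compact for $\kappa<\kappa_c$. For $\kappa>\kappa_c$, the cusp is joined to the sector within $\{\mathcal E>0\}$.

### 4.7 The two sides of the transition

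*Case $\theta<\theta_c$.* Choose a compact neighborhood $\mathcal K$ of the component of the origin, with $\mathcal E<0$ on $\partial\mathcal K$. Since $\kappa<1$, (19) gives $\mathcal E<1$ on $\mathcal K$. Consider the region
$$(X,T)\in\mathcal K,\qquad0\le U\le U_+ .$$
On its side $\Phi\le\mathcal E<0$, and on its top $\Phi=\mathcal E-2<0$.

For small $s$, this region is a neighborhood of $\sigma$ in the unit ball of $\mathcal V$. It excludes $\sigma_0$, and $\mathcal F<0$ on its compact relative boundary. By (10) and a finite net, there is $\eta>0$ such that, with overwhelming probability, $f<f(\sigma)-\eta$ on all slices over this boundary. Every path from $\sigma$ to $\sigma_0$ meets one of these slices, so $\sigma$ is not $\eta$-linked.

*Case $\theta>\theta_c$.* We construct the path in four pieces.

1. Leave $\sigma$ along the geodesic in the direction $\hat v=(w+\zeta e)/\sqrt{1+\zeta^2}$. At angle $\tau$,
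$$f-f(\sigma)=\tfrac12\lambda\tau^2+f(\hat v)\tau^3+O(\tau^4).$$
The coefficient $f(\hat v)$ concentrates near $C_3\zeta^3(1+\zeta^2)^{-3/2}>0$, and $\lambda\ge0$. So $f\ge f(\sigma)$ up to a small angle $\tau_0$, which depends on $s$ but not on $N$.

2. Continue in the ball of $\mathcal V$, with $X=0$. Here $\varphi(n)=\frac12t^4[1+O(s)]$, and (16) gives $P=C_3\zeta^3t^3+O(st^4)$ uniformly for $0<T\le1$. For $0\le\rho\le\varphi(n)/s$ we have $\mathcal F=C_3\zeta^3t^3+O_s(t^4)$. If $\tau_0$ is small, we can thus raise $\rho$ to $\varphi(n)/s$ with $\mathcal F>0$.

   At this value of $\rho$, the terms $\rho s^2$, $\rho^3$, $\rho\varphi$ and $D^2/\rho$ are all $O(st^4)$. Hence $3\mathcal F/(2s^3)=[\gamma\kappa^3+o(1)]T^3+O(T^4)$ uniformly. We increase $T$ to a small $T_0$ independent of $s$, keeping $\rho=\varphi(n)/s$.

3. Lower $U$ from about $B$ to $U_-$, which increases $\Phi$. Keeping $U=U_-$, follow a path in $\{\mathcal E>0\}$ to a point $(X_1,0)$. Choose $X_1$ large, so that in particular $\mathcal E(X_1,0)>2$. Then raise $U$ until $D=0$. This occurs near $U=\sqrt B<U_+$, so $\Phi\ge\mathcal E-2>0$ throughout. By (17), $\mathcal F>0$ on this piece for small $s$.

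4. Follow the curve $D=0$ in the plane $t=0$ up to $\sigma_0$. Appendix B shows that $\mathcal F>0$ on it if $X_1$ is large enough.

Pieces 2–4 form a compact path with $\mathcal F>0$ and $D\ge0$. Multiplying $\rho$ by a constant slightly less than one keeps $\mathcal F>0$, and makes $D>0$ wherever $\rho>0$. By (11), with overwhelming probability the path lifts to one on which $f>f(\sigma)$. Adding piece 1 shows that $\sigma$ is $0$-linked. By Section 4.4, this proves Result 3.

## 5. Summary and conclusions

We have obtained the annealed constrained complexity at every fixed index. We have also shown that the direction of the soft mode does not determine whether a rare saddle is connected to the reference minimum. For all $p$, the dominant saddles near $q^+$ are enclosed in small wells. For $p=3$ near the threshold, they are enclosed on a fraction $\theta_c$ of the window and linked to the minimum on the rest.

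Our upper bounds also hold for typical samples, by Markov's inequality. The lower bounds concern average numbers, and we have not proved their quenched versions. The location of the transition for $p>3$ or far from the threshold is not determined here. Neither is the dynamical barrier: Result 2 excludes the saddles proposed for it, but gives no value.

## Appendices

### A. The bound $\nu\le1$

Let $J\ge0$ have probabilities $P_i\propto\pi_{i+2}$. Projecting onto the two constraints in (1) that involve $Z_2,\dots,Z_p$ gives
$$\nu d^2=1-P_0\,\frac{\langle J^2\rangle}{{\rm Var}\,J}.$$
The law of $J$ is log-concave, so $m_i=\langle J-i\mid J\ge i\rangle$ is non-increasing in $i$. From $m_1\le\langle J\rangle=(1-P_0)(1+m_1)$ we get $P_0\le1/(1+m_1)$. Also
$$\tfrac12\langle J(J-1)\rangle=\sum_{i\ge1}\mathbb P(J\ge i)\,m_i\le m_1\langle J\rangle .$$
Therefore
$$(1-P_0)\langle J^2\rangle\le\frac{1+2m_1}{1+m_1}\langle J\rangle^2\le(2-P_0)\langle J\rangle^2 .$$
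This is equivalent to $\langle J^2\rangle\ge(2-P_0){\rm Var}\,J$, so $\nu d^2\le(1-P_0)^2$. Finally, $\pi_{j+1}\propto\pi_j'/(j+1)$ implies $P_0\ge\pi_1'/(1-\pi_0')=1-d$.

### B. The last piece of the path

For $p=3$ and $m=a\sigma+b\sigma_0$, (16) becomes
$$M=\frac x3a^3+xq\,a^2b+x_0q\,ab^2+\frac{x_0}3b^3,\qquad\varphi=d\,he^{-s}r^2a^2b^2 .$$
For $a,b\ge0$, the curve $D=0$ is
$$a^2+b^2+2\ell ab=1,\qquad\ell=q+r\sqrt{d\,he^{-s}/2}.$$
On it $\rho=2(\ell-q)ab$ and $\mathcal F=M+\rho-x/3$.

At $s=0$ one checks that $(1-q)^2-(\ell-q)^2=q(x_0-2)>0$, so $q<\ell<1$. The quantity $\delta=a+b-1$ then satisfies $0\le\delta\le(1-\ell)ab$, and
$$\mathcal F=\delta^2-2(1-q)ab\,\delta+\tfrac23\delta^3+(x_0-2)\big(qab^2+\tfrac13b^3\big).$$
The sum of the first two terms decreases with $\delta$ in this range, so it is at least $-q(x_0-2)a^2b^2$. Since $a\le1$, we obtain $\mathcal F\ge(x_0-2)b^3/3$.

For $s>0$ the parameters change by $O(s)$. The function $\mathcal F$ still vanishes at $b=0$, and its derivative there is $(2-x)(\ell-q)=O(s^2)$. Hence
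$$\mathcal F\ge\tfrac13(x_0-2)b^3-O(s^2b+sb^2).$$
This is positive when $b/s$ exceeds a constant. At the start of piece 4, $b/s\to\sqrt{2/d}\,X_1/r$, so it suffices to take $X_1$ large.

### C. Standard Gaussian estimates

*Determinants.* Fix $0<\delta<x-2$. The function ${\rm Tr}\log\max(|\mathcal H|,\delta)$ bounds $\log|\det\mathcal H|$ from above and is $\sqrt N/\delta$-Lipschitz in the entries. By interlacing, its mean is $NI(x)+o(N)$. Gaussian concentration gives $\langle|\det\mathcal H|^n\rangle\le e^{nNI(x)+o(N)}$, and Hölder's inequality gives (8).

The argument also applies to the Jacobian of Section 4.4, which is the determinant of a finite-rank perturbation of a shifted GOE matrix. It produces extra factors polynomial in $\lambda$ and $\zeta$, which are absorbed by $e^{-N\mathcal R}$.

*Derivatives.* The operator norm of the coupling tensor has bounded mean and Gaussian tails at speed $N$. Conditioning decreases the covariance and adds a bounded mean. So for every $c$, the derivatives of $f$ on the unit ball are bounded by a constant, outside an event of probability $e^{-cN}$.

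*Continuity.* In a fixed frame, (1) and (14) act on finitely many scalar and vector coefficients, through affine maps continuous in the parameters. Fields with close parameters can therefore be coupled to be uniformly close, outside an event of probability $e^{-N}$.
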